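\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{ }

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CH}{CH}

\title{On descent of $R$-equivalence for cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the analogue of Springer's theorem fails for $R$-equivalence on
smooth cubic threefolds: we construct two rational points which are not
$R$-equivalent, but become so over extensions of degree $2$, of degree $3$ and
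of every sufficiently large degree. The same holds for cubics of every higher
dimension. Consequently, Manin's loop of such a cubic need not have norm maps,
and need not embed in the Chow group of zero-cycles.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth cubic hypersurface of dimension at least $2$, with a
rational point, over a field $K$ of characteristic $0$. By a theorem of Manin,
chords and tangents turn the set $X(K)/R$ of $R$-equivalence classes into a
commutative Moufang loop of exponent dividing $6$, and this loop has a norm map
for every quadratic extension \cite[\S\S13--15]{Ma}. A norm map for an extension
$K'/K$ of degree prime to $6$ would force
$$
X(K)/R\ra X(K')/R
$$
to be injective. This injectivity is the analogue for $R$-equivalence of
Springer's theorem on quadratic forms. It would also follow from the injectivity
of $X(K)/R\ra \CH_0(X)$.

The latter map is injective for cubic surfaces containing a line, by the work of
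Tschinkel and Zhang \cite{TZ} and \cite[2.8.12]{CTS}. For other cubic surfaces
the question is discussed in \cite{KSH}, and the corresponding descent statement
for the existence of a rational point is proved in \cite{AS}. The closest result
in the negative direction is due to Scavia, Tschinkel and Zhang \cite{STZ}. They
found conic bundle surfaces with points that are rationally equivalent but not
$R$-equivalent. The invariant which separates their points survives every
extension of odd degree, so those points do not contradict descent.

Here we show that descent fails in every dimension $n\geq 3$
(Theorem~\ref{main}). The case of cubic surfaces is left open. Our threefold is
$$
4N(x)=y_1y_2y_3+sy_1^3+ty_2^3+st\,y_3^3,\qquad \Tr(x)=y_1+y_2+y_3,
$$
where $x$ runs over the cubic field $l$ of discriminant $-23$, and $K$ is a
finite extension of $\QQ(s,t)$.

The idea is the following. For $s=t=0$ the real locus contains an oval, attached
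to the rest at three irrational singular points. These are smoothed with
parameters $s$, $t$ and $st$. In any ordering one of the parameters is positive
and opens a neck, so the oval never becomes a connected component. Nevertheless,
a suitable real arc of a rational curve crosses each neck an even number of
times. Hence the property of reducing to the oval is invariant under
$R$-equivalence (Theorem~\ref{invariant}). Over $K\otimes l$ the singular points
become rational, and an explicit chain of chords leads out of the oval through
one of them.

Separating $R$-classes by real components is classical, and separating them by
reduction goes back to Manin and Koll\'ar \cite{Ko2}. The Newton polygon of a
rational curve for a valuation of rank two, together with the remark that one
slope kills at most one nonzero class of the value group modulo $2$, appears in
\cite[3.1]{STZ}.

\section{$R$-equivalence classes on cubics}

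\begin{ntt}
All fields have characteristic $0$. On the $k$-points of a projective $k$-scheme
$Z$, $R$-equivalence is the equivalence relation generated by the pairs
$\varphi(0),\varphi(\infty)$, where $\varphi:\PP^1_k\ra Z$ is a morphism. The
class of a point $a$ is denoted by $[a]$.

In this section $X\subset\PP^{n+1}$ is a smooth cubic $F=0$ of dimension
$n\geq 2$ over $k$. A triple $(a,b,c)$ of points of $X(k)$ is called
\emph{collinear} if the points lie on a $k$-line $\ell$ such that $F|_\ell$
vanishes on the divisor $a+b+c$. The case $\ell\subset X$ is allowed. Any two
points $a,b$ can be completed to a collinear triple.
\end{ntt}

The next lemma is \cite[14.3]{Ma}. We include a short proof.

\begin{lemma}\label{chord}
For a collinear triple $(a,b,c)$ the class $[c]$ depends only on $[a]$ and $[b]$.
\end{lemma}

\begin{proof}
Let $Z'\ra Z$ be a morphism of projective $k$-schemes whose reduced fibres over
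all field-valued points are projective spaces. Every morphism $\PP^1\ra Z$ lifts
to $Z'$, because it lifts at the generic point. So two $k$-points of $Z'$ with
$R$-equivalent images are $R$-equivalent.

By symmetry we may fix $b$. Let $J$ be the scheme of pairs $(\ell,a)$ with
$a,b\in\ell$ and $F|_\ell$ vanishing on $a+b$. Let $I$ be the scheme of triples
$(\ell,a,c)$ with $a,b,c\in\ell$ and $F|_\ell$ vanishing on $a+b+c$. The fibres
of $I\ra J$ are points or lines. The fibres of $J\ra X$, $(\ell,a)\mapsto a$, are
points, except for the fibre $\PP^{n-1}$ over $b$. Hence $[a]$ determines the
class of $(\ell,a,c)$ in $I$, and therefore $[c]$.
\end{proof}

\begin{ntt}
We write $[c]=[a]\circ[b]$. This operation is commutative, is compatible with
field extensions, and satisfies $(A\circ B)\circ A=B$. A class $A$ is called
\emph{idempotent} if $A\circ A=A$. A point $g\in X(k)$ is called
\emph{tangential} if $(m,m,g)$ is collinear for some $m\in X(k)$. For instance,
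every $k$-point of a $k$-line contained in $X$ is tangential.
\end{ntt}

The following facts are also part of Manin's theory.

\begin{lemma}\label{idem}
{\rm (i)} The class of a tangential point is idempotent.

{\rm (ii)} If $A$ and $B$ are idempotent, then so is $A\circ B$.

{\rm (iii)} Every point of $X(k)$ is tangential over an extension of degree at
most $2$.
\end{lemma}

\begin{proof}
(i) Let $(m,m,g)$ be collinear. If $(m,m,m)$ is collinear too, then
$[g]=[m]\circ[m]=[m]$ and we are done. Otherwise every $k$-line through $m$ in
the tangent hyperplane $T_mX$ meets $X$ in a $k$-point other than $m$. Take such
points $r,r'$ on two different lines, and a collinear triple $(r,r',r'')$. All
three points lie in $T_mX\setminus\{m\}$, so all three belong to
$[m]\circ[m]=[g]$.

(ii) Let $(a,b,c)$ be collinear on $\ell$, with $A=[a]$ and $B=[b]$. If
$\ell\subset X$, then $[c]=A$. Otherwise a general $k$-plane containing $\ell$
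cuts $X$ in a smooth cubic curve. On this curve the tangents at $a,b,c$ have
collinear third points. Thus
$[c]\circ[c]=(A\circ A)\circ(B\circ B)=A\circ B=[c]$.

(iii) The tangent lines $\ell$ at $a$ on which $F$ vanishes to order at least $3$
are the zeros of a quadratic form in $n\geq 2$ variables. For such a line
$(a,a,a)$ is collinear.
\end{proof}

\section{The construction}

\begin{ntt}
Let $\hat K=\QQ((s))((t))$. It carries a henselian valuation $v$ with residue
field $\QQ$ and value group $\Gamma=\ZZ v(s)\oplus\ZZ v(t)$, where $v(s),v(t)>0$.
A bar denotes reduction modulo the maximal ideal. A point of a projective space
is reduced after scaling its coordinates to have minimal valuation $0$.

Let $l=\QQ(\beta)$, where $\beta^3-2\beta^2+\beta-1=0$. This polynomial is
irreducible of discriminant $-23$, so $l\otimes\RR=\RR\times\CC$. It takes the
value $1$ at $\pm\sqrt{-1}$. Hence the norm and the trace of $l/\QQ$ satisfy
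$$
N(1+\beta^2)=1,\qquad \Tr(1+\beta^2)=5 .
$$
\end{ntt}

\begin{ntt}\label{defX}
Fix $n\geq 3$ and put $\lambda(y)=y_1+y_2+y_3$. Consider the $\QQ$-vector space
$$
V=\{(x,y,w)\in l\oplus\QQ^3\oplus\QQ^{n-3}\mid \Tr(x)=\lambda(y)\}
$$
of dimension $n+2$. Put $(c_1,c_2,c_3)=(s,t,st)$ and
$$
f(y)=y_1y_2y_3+c_1y_1^3+c_2y_2^3+c_3y_3^3 .
$$
For $\eta_j\in s\QQ$ let $X\subset\PP(V)$ be the hypersurface over $\QQ(s,t)$
defined by
$$
F=4N(x)-f(y)+\lambda(y)\sum_j w_j^2+\sum_j \eta_jw_j^3 .
$$
Let $Y\subset X$ be the threefold $w=0$. For $n=3$ we have $X=Y$.
\end{ntt}

\begin{lemma}
The threefold $Y$ is smooth, and so is $X$ for general $\eta_j$.
\end{lemma}

\begin{proof}
The plane cubic $f=0$ is smooth, since $c_1c_2c_3\neq 0,-1/27$. We work over an
algebraic closure of $\hat K$, where $N=x_1x_2x_3$ and $\Tr=x_1+x_2+x_3$. At a
singular point of $Y$ there is a scalar $\nu$ with
$$
4x_2x_3=4x_1x_3=4x_1x_2=\nu=\partial f/\partial y_i\qquad(i=1,2,3).
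$$
If $\nu=0$, then $y=0$, two of the $x_i$ vanish and $\Tr(x)=0$. So $x=0$ as well,
which is absurd. If $\nu\neq 0$, then all $x_i$ equal $\lambda/3$, and
$\nu=4\lambda^2/9$. We scale $y$ to have minimal valuation $0$ and reduce:
$$
\bar y_2\bar y_3=\bar y_1\bar y_3=\bar y_1\bar y_2=4\bar\lambda^2/9 .
$$
If $\bar\lambda\neq 0$, all $\bar y_i$ equal $\bar\lambda/3$, which gives $1=4$.
If $\bar\lambda=0$, two of the $\bar y_i$ vanish, and hence all three do. Both
cases are impossible, so $Y$ is smooth.

As the $\eta_j$ vary, $X$ moves in a linear system with base locus $Y$. It is
smooth along its smooth linear section $Y$, and Bertini's theorem does the rest.
\end{proof}

We fix such $\eta_j$ and omit the coordinate $w=0$ for points of $Y$.

\begin{prop}\label{chain}
There are a finite extension $K\subset\hat K$ of $\QQ(s,t)$ and points
$a,o\in Y(K)$ with
$$
\bar a=(1+\beta^2;\,2,2,1),\qquad \bar o=(0;\,0,-1,1),
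$$
such that over the field $L=K\otimes l$ there are points $p,r,g\in Y(L)$ with the
following properties:

{\rm (i)} $a,r,p$ are distinct and collinear;

{\rm (ii)} $p\neq o$, and $(p,o,g)$ is collinear on a line not contained in $Y$;

{\rm (iii)} $o$, $r$ and $g$ are tangential over $L$.
\end{prop}

\begin{proof}
Only finitely many coordinates are involved. So we may work with the algebraic
closure $K$ of $\QQ(s,t)$ in $\hat K$, and pass to a finite subextension at the
end. Then $K$ and $L$ are henselian, with residue fields $\QQ$ and $l$.

\emph{The points $a$ and $o$.} The equations $f(2+z,2,1-z)=4$ and
$f(z,-1-z,1)=0$ both reduce to $z(1+z)=0$. Lifting the simple root $0$, we obtain
$a=(1+\beta^2;y^a)$ with $\bar y^a=(2,2,1)$, and the point $o$.

\emph{A plane cubic and a cone.} Let $\iota:l\otimes L\ra L$ be the
multiplication map, and let $\varepsilon\in l\otimes L$ be the idempotent of this
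factor. Then $\iota(\varepsilon)=\Tr(\varepsilon)=1$ and $N(\varepsilon)=0$.
Moreover, $N$ vanishes on $\ker\iota$. The linear map
$y\mapsto(\lambda(y)\varepsilon;y)$ identifies the curve $E:f=0$ with a plane
section of $Y_L$ which contains $o$.

Choose $x'\neq 0$ with $\iota(x')=\Tr(x')=0$. If $(x;y)\in Y(L)$ has $\iota(x)=0$
and $y\neq 0$, then the line joining it to $(x';0)$ lies in $Y$. So every such
point is tangential. This applies to $o$.

\emph{The points $p$ and $r$.} Put $\theta=1+\beta^2\in L$. On the affine plane
$\lambda(p)=1$ consider the equations
$$
f(p)=0,\qquad f(y^a-\theta p)=0 .
$$
Their reduction has the solution $\bar p=(0,\beta^2,1)/\theta$, for which
$\bar y^a-\theta\bar p=(2,2-\beta^2,0)$. At this solution the two differentials
are nonzero multiples of $dp_1$ and $dp_3$. So $\bar p$ lifts to a solution $p$,
which we regard as the point $(\varepsilon;p)$ of $E$. The vector
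$r=a-\theta(\varepsilon;p)$ has its first component in $\ker\iota$ and its second
component on $f=0$. Thus $r$ is a tangential point of $Y$. The $y$-components of
$a,r,p$ have pairwise non-proportional reductions, which proves (i).

\emph{The point $g$.} Let $g$ be the third point of $E$ on the line through $p$
and $o$. Since $E$ is smooth, (ii) holds. We use the chart $y_3=1$ of the plane,
in which $\bar p=(0,\beta^2)$ and $\bar o=(0,-1)$. Substituting $y_1=tU$, we get
$$
f/t=Uy_2+y_2^3+s+st^2U^3 .
$$
On $E$ we have $U(y_2+sy_1^2)=-(y_2^3+s)$, so $U$ is integral at $p$ and at $o$.
As $p_2-o_2$ is a unit, our line is $U=\kappa_0+\kappa_1y_2$ with integral
$\kappa_0,\kappa_1$. On this line $f/t$ is a cubic polynomial in $y_2$, with
leading coefficient $1+st^2\kappa_1^3$ and constant term $s(1+t^2\kappa_0^3)$.
Its roots are $p_2,o_2,g_2$. Taking their product, we find
$$
g_2=sZ_0\quad\text{with}\quad \bar Z_0=\beta^{-2},\qquad
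g_1=t(\kappa_0+\kappa_1g_2).
$$

It remains to draw a tangent to $E$ from $g$. Substituting $y_2=sZ$, we get
$$
f/s=y_1Z+y_1^3+t+ts^2Z^3 .
$$
On the line $y_1=g_1+\tau$, $Z=Z_0+\nu\tau$ this equals $\tau Q(\tau)$. Here $Q$
is quadratic in $\tau$, its coefficients are integral polynomials in $\nu$, and
$$
\bar Q=\tau^2+\nu\tau+\beta^{-2}.
$$
The discriminant of $Q$ reduces to $\nu^2-4\beta^{-2}$, which has the simple root
$2/\beta$. We lift this root to $L$. Then $Q$ has a unit leading coefficient and
a double root in $L$. This root gives a point $m\in E(L)$ such that $(m,m,g)$ is
collinear.
\end{proof}

\section{Some parity arguments}

We now construct an invariant of $R$-equivalence on $X(\hat K)$.

\begin{ntt}
Let $\xi=\xi_1+\sqrt{-1}\,\xi_2$ be the complex component of $x\in l\otimes\RR$.
Then $\xi_1,\xi_2,y,w$ are coordinates on $V\otimes\RR$, and
$N=(\lambda-2\xi_1)|\xi|^2$, where $|\cdot|^2$ denotes the sum of the squares of
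the coordinates. The reduction of $X$ is the hypersurface $X_0$ over $\QQ$ given
by
$$
F_0=4(\lambda-2\xi_1)|\xi|^2-y_1y_2y_3+\lambda|w|^2 .
$$
Consider the five real quadratic forms
$$
b_i=\lambda(\lambda-y_i)\quad(i=1,2,3),\qquad b_4=\lambda^2-9|\xi|^2,\qquad
b_5=4\lambda^2-|y|^2-|w|^2 .
$$
Let $B\subset\PP(V)(\RR)$ be the set where all $b_i>0$. Let $\partial B$ be the
set where all $b_i\geq 0$ and at least one vanishes. On both sets
$\lambda\neq 0$, and we normalize $\lambda=1$. In this chart $B$ is a bounded
convex open set with boundary $\partial B$.

For $i=1,2,3$ let $P_i$ be the point where $y_i=1$ and the other coordinates
vanish. Then $b_i(P_i)=0$ and $b_j(P_i)>0$ for $j\neq i$. The $x$-components of
the three conjugates of $P_i$ over $\QQ$ are the three primitive idempotents of
$l\otimes\CC$, so they are linearly independent. Hence
\begin{equation}\tag{*}
\text{$P_i$ is not rational, and lies on no line defined over $\QQ$.}
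\end{equation}
\end{ntt}

\begin{lemma}\label{boundary}
In the chart $\lambda=1$ we have $F_0>0$ on
$\partial B\setminus\{P_1,P_2,P_3\}$.
\end{lemma}

\begin{proof}
On $\partial B$ we have $y_i\leq 1$ and $y_1+y_2+y_3=1$. So $|y_i|\leq 1$ and at
most one $y_i$ is negative. It follows that $|y|^2\leq 3$ and
$y_1y_2y_3\leq 1/27$. Also $1-2\xi_1\geq 1/3$, so that
$$
F_0\geq \tfrac43|\xi|^2+|w|^2-y_1y_2y_3 .
$$
If $b_4=0$, the first term is $4/27$. If $b_5=0$, the second term is at least
$1$. If $b_1=0$, then $y_1=1$ and $y_3=-y_2$. The right hand side is then
$\frac43|\xi|^2+|w|^2+y_2^2$, which vanishes only at $P_1$. The cases $b_2=0$ and
$b_3=0$ are symmetric.
\end{proof}

\begin{ntt}\label{defalpha}
By Lemma~\ref{boundary} the characteristic function of $B$ is a locally constant
map
$$
\alpha_0:X_0(\RR)\setminus\{P_1,P_2,P_3\}\ra\ZZ/2 .
$$
By (*) it is defined on $X_0(\QQ)$. For $z\in X(\hat K)$ we put
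$\alpha(z)=\alpha_0(\bar z)$.

At $\bar a$ we have $\lambda=5$, $y=(2,2,1)$ and $|\xi|^2<1$, because
$1+\beta^2$ has norm $1$ and its real component exceeds $1$. At $\bar o$ we have
$\lambda=0$. Thus
$$
\alpha(a)=1,\qquad \alpha(o)=0 .
$$
\end{ntt}

\begin{lemma}\label{additive}
For a collinear triple $(z_1,z_2,z_3)$ in $X(\hat K)$ we have
$\alpha(z_1)+\alpha(z_2)+\alpha(z_3)=0$.
\end{lemma}

\begin{proof}
The line of the triple reduces to a line $\bar\ell$ over $\QQ$, on which $F_0$
vanishes on the divisor $\bar z_1+\bar z_2+\bar z_3$. If $\bar\ell(\RR)$ misses
$B$, there is nothing to prove. Otherwise it meets $B$ in a bounded open
interval. By (*) and Lemma~\ref{boundary}, $F_0$ is positive at both ends. So it
has an even number of zeros in the interval, counted with multiplicity.
\end{proof}

The next two lemmas control the points where $X$ crosses $\partial B$. Put
$K_\RR=\RR((s))((t))$. Its valuation extends uniquely to every algebraic
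extension.

\begin{lemma}\label{neck}
Let $M/K_\RR$ be a finite extension with residue field $\RR$, and let
$i\in\{1,2,3\}$. If there is a point $z\in X(M)$ with $\bar z=P_i$ and
$b_i(z)=0$, then $c_i$ is a square in $M$.
\end{lemma}

\begin{proof}
We treat $i=1$, the other cases being the same. Normalize $\lambda(z)=1$. Then
$y_1=1$, $y_3=-y_2$, and $\xi_1,\xi_2,y_2,w_j$ lie in the maximal ideal. The
equation $F=0$ becomes
$$
c_1=4(1-2\xi_1)(\xi_1^2+\xi_2^2)+\bigl(1+(c_3-c_2)y_2\bigr)y_2^2
+\sum_j(1+\eta_jw_j)w_j^2 .
$$
By Hensel's lemma a unit with positive residue is a square. So $c_1$ is a sum of
squares. After division by a term of minimal valuation, this sum is again a unit
with positive residue. Hence $c_1$ is a square.
\end{proof}

\begin{lemma}\label{slope}
For every $\gamma\in\Gamma\otimes\QQ$ there is a finite extension $M/K_\RR$ with
residue field $\RR$ which contains an element of valuation $\gamma$, and in which
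none of $c_1,c_2,c_3$ is a square.
\end{lemma}

\begin{proof}
Let $e$ be the order of $\gamma$ modulo $\Gamma$, and let $\pi$ be the monomial
in $s,t$ of valuation $e\gamma$. Put $M=K_\RR(\rho)$, where $\rho^e=-\pi$. Then
$v(\rho)=\gamma$, so $M$ is totally ramified of degree $e$. Its residue field is
$\RR$ and its value group is $\Gamma+\ZZ\gamma$.

Suppose that $c_i$ is a square in $M$. Then $v(c_i)/2$ has order $2$ in the
cyclic group $(\Gamma+\ZZ\gamma)/\Gamma$. So $e$ is even and
$v(c_i)\equiv e\gamma$ modulo $2\Gamma$. The monomial $\pi/c_i$ is therefore a
square, and so is $\pi$. But $-\pi=\rho^e$ is a square too. Hence $-1$ is a
square in $M$, which is impossible.
\end{proof}

\begin{thm}\label{invariant}
The function $\alpha$ is constant on the $R$-equivalence classes of $X(\hat K)$.
\end{thm}

\begin{proof}
Write a morphism $\PP^1\ra X$ over $\hat K$ as
$$
\varphi(\tau)=a_0+a_1\tau+\ldots+a_d\tau^d,\qquad a_i\in V\otimes\hat K,
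$$
with coprime coordinates and $a_d\neq 0$. Its values at $0$ and $\infty$ are
$a_0$ and $a_d$. Let $v(a_i)$ be the least valuation of a coordinate of $a_i$.
Consider the Newton polygon of the points $(i,v(a_i))$. If $j<j'$ are the
abscissas of two consecutive vertices, there is $\gamma\in\Gamma\otimes\QQ$ such
that $v(a_i)+i\gamma$ is minimal at $i=j$ and at $i=j'$, and is strictly larger
for $i$ outside $[j,j']$. It suffices to show that the rational points $\bar a_j$
and $\bar a_{j'}$ of $\PP(V)$ lie on $X_0$, and that
$\alpha_0(\bar a_j)=\alpha_0(\bar a_{j'})$.

\emph{Step 1: a real arc.} Take $M$ as in Lemma~\ref{slope}, and $\rho\in M$ with
$v(\rho)=\gamma$. Let $z(\sigma)$ be a scalar multiple of $\varphi(\rho\sigma)$
whose coefficients have minimal valuation $0$. This vector is nonzero for every
$\sigma$ in an algebraic closure $\bar M$. Let $\psi(\sigma)$ be the polynomial
with coefficients in $V\otimes\RR$ obtained by reducing the coefficients of $z$.
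Then $F_0(\psi)=0$. The lowest and the highest term of $\psi$ have degrees $j$
and $j'$, and their coefficients represent $\bar a_j$ and $\bar a_{j'}$.

So these two points lie on $X_0$, and they are the limits of $\psi(\sigma)$ as
$\sigma\ra 0$ and $\sigma\ra\infty$. By (*) they differ from the $P_i$. Hence
there are real numbers $0<\sigma_0<\sigma_1$ such that $\psi(\sigma_0)$ and
$\psi(\sigma_1)$ are nonzero, represent points other than the $P_i$, and satisfy
$$
\alpha_0(\psi(\sigma_0))=\alpha_0(\bar a_j),\qquad
\alpha_0(\psi(\sigma_1))=\alpha_0(\bar a_{j'}).
$$

The field $M$ is real. Let $M'\subset\bar M$ be a real closure. By Hensel's lemma
its residue field is $\RR$, and a unit with positive residue is positive. Define
$B(M')$ and $\partial B(M')$ by the same inequalities as before. For
$q\in X(M')$, Lemma~\ref{boundary} gives the following two statements.

(a) If $\bar q$ is none of the $P_i$, then $q\in B(M')$ if and only if
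$\alpha_0(\bar q)=1$.

(b) We have $q\in\partial B(M')$ if and only if $\bar q=P_i$ and $b_i(q)=0$ for
some $i\leq 3$. In this case the other four forms are positive at $q$.

\emph{Step 2: counting the crossings.} If one of the five polynomials
$b_i(z(\sigma))\in M[\sigma]$ is zero, then $z(\sigma)$ never lies in $B(M')$. By
(a) both values of $\alpha_0$ are then $0$. So we assume that all five are
nonzero. For $i\leq 3$ let $S_i$ be the set of roots $\sigma\in\bar M$ of
$b_i(z(\sigma))$ such that
\begin{itemize}
\item $\sigma$ is integral and $\bar\sigma$ lies in the real interval
$[\sigma_0,\sigma_1]$;
\item the point $z(\sigma)$ reduces to $P_i$.
\end{itemize}
All roots are counted with multiplicity. For $\sigma\in S_i$ we have
$\bar\sigma\neq\sigma_0,\sigma_1$, by the choice of these two numbers.

Let $\sigma$ run through the interval $[\sigma_0,\sigma_1]$ of the real closed
field $M'$. A polynomial has constant sign between its roots. So $z(\sigma)$ can
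enter or leave $B(M')$ only at a point of $\partial B(M')$. By (b) it meets
$\partial B(M')$ exactly at the elements of the sets $S_i\cap M'$. At such an
element it enters or leaves if and only if the multiplicity is odd. Applying (a)
at the two ends, we obtain
\begin{equation}\tag{**}
\alpha_0(\bar a_j)+\alpha_0(\bar a_{j'})\equiv\sum_{i=1}^3\#(S_i\cap M')
\pmod 2 .
\end{equation}

\emph{Step 3: each term of {\rm (**)} is even.} The Galois group of $\bar M/M$
preserves the valuation and acts on the residue field $\CC$ over $\RR$. So it
preserves $S_i$ and the multiplicities. The elements of $S_i$ outside $M'$ come
in conjugate pairs. Hence it is enough to show that every Galois orbit in $S_i$
has even length.

Suppose that $\sigma\in S_i$ has odd degree over $M$. Then $M(\sigma)$ does not
contain $\sqrt{-1}$, so its residue field is $\RR$. By Lemma~\ref{neck}, applied
to $z(\sigma)$, the element $c_i$ is a square in $M(\sigma)$. Since the degree is
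odd, it is a square in $M$. This contradicts the choice of $M$.
\end{proof}

\begin{rem}
The irrationality of the $P_i$ cannot be dispensed with. It is what keeps the
vertices of the Newton polygon away from these points. Over $L$ it is lost: under
the real embedding of $l$, the point $g$ of Proposition~\ref{chain} reduces to
$P_3$.
\end{rem}

\section{The failure of descent}

\begin{thm}\label{main}
For every $n\geq 3$ there are a finite extension $K$ of $\QQ(s,t)$, a smooth
cubic hypersurface $X$ of dimension $n$ over $K$, and points $u,o\in X(K)$ with
the following properties.

{\rm (i)} The points $u$ and $o$ are not $R$-equivalent over $K$.

{\rm (ii)} For $d=2$, for $d=3$ and for every sufficiently large $d$, they are
$R$-equivalent over some field extension of $K$ of degree $d$.

In particular, $X(K)/R\ra X(K')/R$ is not injective for some extensions $K'/K$ of
degree prime to $6$.
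\end{thm}

\begin{ntt}
We take $X\supset Y$ from \ref{defX}, and $K,L,a,o$ from
Proposition~\ref{chain}. Let $u\in Y(K)$ be a point of the class
$$
[u]=([a]\circ[o])\circ([a]\circ[a])\in Y(K)/R .
$$
By Lemma~\ref{idem}(iii) there is an extension $K_2/K$ of degree at most $2$ over
which $a$ is a tangential point of $Y$. To pass from the degrees $2$ and $3$ to
all large degrees we need one more lemma.
\end{ntt}

\begin{lemma}\label{family}
There is a smooth geometrically integral quasi-projective $K$-variety $W$ of
positive dimension with $W(L)\neq\emptyset$ and $W(K_2)\neq\emptyset$, such that
$[a]$ is idempotent in $Y(k)/R$ for every extension $k/K$ with
$W(k)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $T$ be the scheme of triples $(\ell,m,z)$, where $\ell$ is a line in the
$\PP^4$ spanned by $Y$, the points $m,z$ lie on $\ell$, and $F|_\ell$ vanishes on
$2m+z$. It is the blow-up of the projectivized tangent bundle of $Y$ along the
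universal line over the Fano surface. The Fano surface is smooth \cite{AK}, so
$T$ is smooth and geometrically integral. Let $\delta:T\ra Y$ be the projection
to $z$. The tangential points over $k$ are the points of $\delta(T(k))$.

The fibre of $\delta$ over a geometric point $z$ maps, via $m$, onto the
intersection of $Y$ with the polar quadric of $z$. This intersection is
connected. The fibre of this map over $m\neq z$ is a point, and over $m=z$ it is
the zero set of a quadratic form on $\PP^2$. So the fibres of $\delta$ are
nonempty and geometrically connected. Let $Y^\circ\subset Y$ be a dense open set
over which $\delta$ is smooth.

Given $(\tau_1,\ldots,\tau_4)\in T^4$, put $z_0=a$, and let $z_i$ be the third
point of $Y$ on the line through $z_{i-1}$ and $\delta(\tau_i)$. We require that
these two points be distinct, that the line not lie in $Y$, and that
$z_4\in Y^\circ$. This defines an open set $\Omega\subset T^4$ and a morphism
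$z_4:\Omega\ra Y^\circ$. Put
$$
W=\Omega\times_{Y^\circ}\delta^{-1}(Y^\circ).
$$
It is smooth over $\Omega$ with geometrically connected fibres. So it is smooth,
and it is geometrically integral as soon as it is nonempty. At a $k$-point of $W$
the points $z_4$ and $\delta(\tau_i)$ are tangential. Since
$[z_{i-1}]=[z_i]\circ[\delta(\tau_i)]$, Lemma~\ref{idem} shows by descending
induction that $[z_0]=[a]$ is idempotent.

It remains to find the points of $W$. A smooth cubic of dimension at least $2$
with a rational point is unirational \cite{Ko1}. So $T(K)$ is dense in $T$, and
the tangential points of $Y(K)$ are dense in $Y$. Choose one such point
$h\in Y^\circ$, so general that each of the lines joining $h$ to $a$ and to $g$
meets $Y$ in three distinct points.

Over any field over which $a$ is tangential, choose the $\tau_i$ with images
$h,h,h,a$. Then $z_2=a$ and $z_4=h$, and we get a point of $W$. This applies to
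$K_2$. It also applies to $L$ if the line through $a$ and $r$ lies in $Y$. If
that line does not lie in $Y$, choose $\tau_i\in T(L)$ with images $r,o,h,g$, as
Proposition~\ref{chain}(iii) allows. Then $z_1=p$, $z_2=g$ and $z_4=h$, and again
we get a point of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Theorem~\ref{invariant}, Lemma~\ref{additive} and \ref{defalpha},
$$
\alpha(u)=3\alpha(a)+\alpha(o)=1,\qquad \alpha(o)=0 .
$$
So $u$ and $o$ are not $R$-equivalent on $X$, even over $\hat K$.

(ii) If $W(k)\neq\emptyset$, then in $Y(k)/R$ we have
$$
[u]=([a]\circ[o])\circ[a]=[o].
$$
This applies to $L$, which has degree $3$, and to $K_2$, which has degree exactly
$2$ because of (i).

For large $d$ we use a standard argument. The variety $W$ has two closed points
of coprime degrees. By Bertini's theorem \cite{KA} there is a geometrically
integral curve in $W$ which passes through both and is smooth at them. Its smooth
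projective model $C$ has a divisor of degree $1$. By the Riemann--Roch theorem,
for every large $d$ there is a morphism $C\ra\PP^1_K$ of degree $d$. The field
$K$ is finitely generated over $\QQ$. So, by Hilbert's irreducibility theorem,
infinitely many fibres over $K$-points are closed points of degree $d$. All but
finitely many of them map to $W$, and their residue fields are the required
extensions.
\end{proof}

\section{Zero-cycles and norm maps}

We keep the notation of Theorem~\ref{main}. Recall that Manin's loop with origin
$[o]$ is the set $X(K)/R$ with the product $AB=[o]\circ(A\circ B)$.

\begin{cor}
For $d=3$ and for every sufficiently large odd $d$ there is an extension $K'/K$
of degree $d$ for which no map $N:X(K')/R\ra X(K)/R$ satisfies $N(A_{K'})=A^d$
for all $A\in X(K)/R$.
\end{cor}

\begin{proof}
Take $K'$ as in Theorem~\ref{main}(ii). Such a map would give
$[u]^d=[o]^d=[o]$. But $\alpha$ is a homomorphism from the loop to $\ZZ/2$, by
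Lemma~\ref{additive} and Theorem~\ref{invariant}, and $\alpha([u]^d)=1$.
\end{proof}

\begin{cor}
The points $u$ and $o$ are rationally equivalent. Hence the map
$X(K)/R\ra\CH_0(X)$ fails to be injective for a smooth cubic threefold, and for a
smooth cubic of every higher dimension, over a field of transcendence degree $2$
over $\QQ$.
\end{cor}

\begin{proof}
The class of the zero-cycle $u-o$ vanishes over an extension of degree $2$ and
over an extension of degree $3$. Pushing forward, we see that it is killed by $2$
and by $3$.
\end{proof}

\end{document}
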